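\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[scale=.75]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[ruled]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\swapnumbers
\newtheoremstyle{stepstyle}{}{}{}{}{}{.}{ }{\thmnumber{#2}.\ \bfseries\thmnote{#3}}
\theoremstyle{stepstyle}
\newtheorem{step}[thm]{}

\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Co}{Co}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\supp}{supp}
\newcommand{\vect}{\mathrm{vect}_K}
\newcommand{\op}{\mathrm{op}}
\newcommand{\spr}{\mathrm{spr}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
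\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\leJ}{\preccurlyeq}
\newcommand{\geJ}{\succcurlyeq}

\title[Koszul complexes for spread modules]{Koszul complexes for spread modules\\ and the exact degeneracy locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chach\'olski, Guidolin, Ren, Scolamiero and Tombari compute relative Betti diagrams of functors over a finite poset by Koszul complexes. They require a thin parameterization by an upper semilattice, and they bound the locus where the computation fails. We determine this locus exactly and remove both requirements. Over every finite poset we then obtain an explicit Koszul complex for the collection of all spread (interval) modules, and explicit finite complexes for every collection of spread modules closed under images. The first of these gives the minimal projective resolutions of the simple modules over the interval endomorphism algebra. It computes each Betti number of fixed degree in polynomial time. When the degree is part of the input, the problem is $\#\mathrm P$-hard already on two-dimensional grids.
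\end{abstract}

\maketitle

\section{Introduction}

\subsection{Relative Betti diagrams and Koszul complexes}
Functors $M\colon I\to\vect$ from a finite poset to finite dimensional $K$-vector spaces are the basic objects of multiparameter persistence. They can rarely be classified. One therefore resolves $M$ by direct sums of members of a collection $\cP$ and records the multiplicities, which form the relative Betti diagrams $\beta^d_\cP M$.

Chach\'olski, Guidolin, Ren, Scolamiero and Tombari \cite{CGRST} found a way to obtain these numbers without building the resolution. They index $\cP$ by a functor $\cT\colon J^\op\to\Fun(I,\vect)$, pass to $\cR M=\Nat(\cT(-),M)$, and take the homology of a Koszul complex of $\cR M$ at an element of $J$. The elements where this procedure fails form the degeneracy locus. Their main result \cite[Theorem 5.19, Corollary 5.20]{CGRST} assumes that $J$ is an upper semilattice and that $\cT$ is thin. It gives a set containing the degeneracy locus and, under a further condition, shows that only the zeros of $\cT$ are degenerate.

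This leaves two problems. The degeneracy locus is not known in general. More seriously, thinness forces all morphism spaces between members of $\cP$ to have dimension at most one. In general this excludes the collection of all spread modules, which contains the barcode-like collections used in persistence; see \cite[Example D]{CGRST}. We solve both problems.

\subsection{Related work}
Resolutions by all spread modules were studied in \cite{AENY,BBH24}. Asashiba \cite{Asa} proved that, for any finite collection, there exist complexes whose homology gives the relative Betti numbers. His Koszul coresolutions are built recursively from source maps and left approximations by the whole collection, which for spreads can be exponentially large. Our Lemma~\ref{L:test} is a form of the argument behind his theorem. The irreducible morphisms between spread modules, which govern the first step of such a coresolution, are described in \cite[Proposition 6.8]{BBH25} and used in \cite{BDHS}.

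The closest work is that of Aoki \cite{Aoki} on the endomorphism algebra of the sum of all spread modules. He shows that factoring morphisms through their images makes it a Reedy algebra, resolves its standard modules explicitly, and determines the Ext groups between its simple modules, and hence its global dimension. These Ext groups give the terms of the minimal resolutions of the simple modules. To compute Betti diagrams of an arbitrary $M$ one also needs the differentials, and to our knowledge these have not been given before. One of the two directions of our complex is an antichain resolution of the kind used in \cite{Aoki} and \cite{IM}. Homological algebra relative to filter modules is the subject of \cite{Gri}; we make no claim of novelty for collections of upsets.

\subsection{Koszul complexes without thinness}
We keep the translation of \cite{CGRST} but allow the values of $\cT$ to be decomposable and to repeat. Whether an element of $J$ is degenerate can then still be tested on the members of $\cP$. For a spread $S$ we use a product of two posets. One factor deletes maximal elements of $S$, and its Koszul complex cancels every morphism that is not injective on $S$. The other factor enlarges $S$, and it cancels the remaining morphisms except for the identity of $S$.

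\subsection{Results}
Theorem~\ref{T:locus} characterizes the degeneracy locus of any parameterization by any finite poset. For thin functors it turns the containment of \cite[Theorem 5.19]{CGRST} into an equality, with no semilattice hypothesis, and describes the locus by the homology of explicit subposets.

Theorem~\ref{T:quot} constructs a nondegenerate parameterization at every member of every collection of spreads closed under quotients. Theorem~\ref{T:images} extends the resulting formula to collections closed under images. These general complexes are finite but large. For the collection of all spreads we find a Koszul complex on a cube (Theorem~\ref{T:cube}): for every finite poset $I$, spread $S$ and functor $M$, the relative Betti numbers of $M$ at $S$ are the homology dimensions of a complex with terms
\[
(\cK_SM)_d=\bigoplus_{\substack{A\subseteq\Max(\dn S\setminus S),\ B\subseteq\Max S\\ |A|+|B|=d}}
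\Nat\bigl(K_{\up(S\cup A)\setminus((\up S\setminus S)\cup B)},\,M\bigr).
\]
This gives Algorithm~\ref{A:cube}. Proposition~\ref{P:minimal} extracts from the cube the minimal resolutions of the simple modules, with their differentials. The algorithm is polynomial for fixed $d$, and Theorem~\ref{T:hard} shows that the problem is $\#\mathrm P$-hard when $d$ varies.

\begin{algorithm}[ht]
\caption{Betti numbers relative to all spreads}\label{A:cube}
\KwIn{finite poset $I$, functor $M\colon I\to\vect$, spread $S$, degree $d$.}
\For{$A\subseteq\Max(\dn S\setminus S)$ \textup{and} $B\subseteq\Max S$ \textup{with} $d-1\le|A|+|B|\le d+1$}{
$\Gamma_{A,B}\leftarrow$ compatible families $(m_v\in M(v))_{v\in\up(S\cup A)}$ vanishing on $(\up S\setminus S)\cup B$\;}
assemble the signed restriction maps between the $\Gamma_{A,B}$ as in \ref{D:cube}\;
\Return the dimension of the homology in degree $d$
\end{algorithm}

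\subsection{Organization}
Section~\ref{S:local} fixes the homological tools, and Section~\ref{S:locus} determines the degeneracy locus. Section~\ref{S:spreads} treats general collections of spreads, and Section~\ref{S:all} the collection of all spreads. Section~\ref{S:examples} contains examples and the complexity bounds.

\section{Relative Betti diagrams and local complexes}\label{S:local}

\begin{step}[Conventions]\label{D:conv}
The field $K$ is arbitrary and all posets are finite. For a subset $X$ of a poset, $\up X$ and $\dn X$ are the upset and downset it generates, and $\Min X$ and $\Max X$ are its sets of minimal and maximal elements. We call $X$ \textbf{convex} if $X=\up X\cap\dn X$. In that case $K_X$ is the functor equal to $K$ on $X$ and to $0$ elsewhere, with identity maps within $X$.

A poset is \textbf{acyclic} if its order complex has zero reduced homology over $K$. The empty poset is not acyclic, as $\widetilde H_{-1}(\varnothing)=K$. Pointwise comparable order preserving maps are homotopic \cite[1.3]{Qui}. Hence a nonempty poset is acyclic if a zigzag of such comparisons joins its identity to a constant map.
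\end{step}

\begin{step}[Collections and Betti diagrams]
A \textbf{collection} is a finite set $\cP$ of pairwise nonisomorphic objects of $\Fun(I,\vect)$, each having a local endomorphism algebra with residue field $K$. A functor is \textbf{$\cP$-free} if it is isomorphic to a finite direct sum of members of $\cP$. A \textbf{$\cP$-resolution} of $M$ is a complex $\cdots\to C_1\to C_0\to M\to0$ with $\cP$-free terms $C_d$, which becomes exact under $\Nat(Q,-)$ for every $Q$ in $\cP$.

Iterating right minimal approximations gives a minimal $\cP$-resolution, unique up to isomorphism (see \cite[I.2]{ARS} and \cite[Section 2]{Asa}). In it, no component of a map $C_{d+1}\to C_d$ between indecomposable summands is invertible. The multiplicity of $P\in\cP$ in $C_d$ is denoted by $\beta^d_\cP M(P)$. For $Q$ in $\cP$, the number $\beta^d_\cP Q(P)$ is $1$ if $(d,Q)=(0,P)$ and $0$ otherwise.
\end{step}

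\begin{lemma}\label{L:test}
Let $X=(X^0\to X^1\to\cdots)$ be a complex of $\cP$-free functors and let $P\in\cP$. If
\[
\dim H_d\Nat(X,M)=\beta^d_\cP M(P)\qquad\text{for all }d\ge0
\]
holds for every $M$ in $\cP$, then it holds for every $M$ in $\Fun(I,\vect)$.
\end{lemma}
\begin{proof}
Let $C\to M$ be a minimal $\cP$-resolution and consider the first quadrant double complex $\Nat(X^p,C_q)$. Since $X^p$ is $\cP$-free, the homology in the direction $q$ is $\Nat(X^p,M)$, concentrated in $q=0$. So the total complex has the homology of $\Nat(X,M)$.

Put $h=H_0\Nat(X,-)$. By hypothesis, the homology in the direction $p$ is $h(C_q)$, concentrated in $p=0$, and it has dimension $\beta^q_\cP M(P)$. The linear functor $h$ vanishes on the members of $\cP$ other than $P$. A noninvertible endomorphism of $P$ is nilpotent, so it acts as zero on the line $h(P)$. By minimality, $h(C)$ therefore has zero differential, and the claim follows.
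\end{proof}

\begin{step}[Local complexes]\label{D:local}
Let $(J,\leJ)$ be a poset. The functors $K(b,-)=K_{\up b}$ form a collection, whose Betti diagrams are the standard ones, written $\beta^dF(b)$. For $F\colon J\to\vect$ and $a\in J$, define
\[
(\cB_aF)_d=\bigoplus_{a_d\prec\cdots\prec a_1\prec a_0=a}F(a_d).
\]
The differential is the alternating sum of the maps omitting $a_1,\dots,a_d$, where omitting $a_d$ applies $F(a_d\leJ a_{d-1})$.

The \textbf{parents} of $a$ are the maximal elements strictly below $a$. Suppose that every nonempty set of parents with a lower bound has a meet, as happens in an upper semilattice. The \textbf{Koszul complex} $\cK_aF$ has in degree $d$ the sum of the spaces $F(\bigwedge E)$, over the sets $E$ of $d$ parents with a lower bound, where $\bigwedge\varnothing=a$. Its differential is the alternating sum of the transition maps given by omitting one parent.

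We write $\cC_a$ for $\cB_a$, or for $\cK_a$ when it is defined. It is an exact functor of $F$. By the Yoneda lemma it has the form $\Nat(X,-)$ for a bounded complex $X$ of free functors.
\end{step}

The next lemma is standard; compare \cite{IZ}.

\begin{lemma}\label{L:standard}
\begin{enumerate}
\item $\beta^dF(a)=\dim H_d(\cC_aF)$.
\item Let $Z$ be an upset of $J$. If $a\in Z$, then $\beta^dK_Z(a)=\dim\widetilde H_{d-1}(\{c\in Z\mid c\prec a\})$. Otherwise $\beta^dK_Z(a)=0$.
\item Let $F\colon J\times J'\to\vect$. The total complex of $\cC_a\cC_{a'}F$ computes $\beta^dF(a,a')$. If $\cC_{a'}F(c,-)$ has homology only in degree $0$ for every $c$ in $J$, then $\beta^dF(a,a')=\beta^dG(a)$, where $G(c)=H_0\cC_{a'}F(c,-)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\cK_a$, statement (1) is \cite[Theorem 3.8]{CGRST}. The complex $\cB_aK_Z$ is zero if $a\notin Z$. Otherwise it is the augmented chain complex of $\{c\in Z\mid c\prec a\}$, shifted by one. For $Z=\up b$, this poset is empty if $b=a$ and has a least element if $b\prec a$. Lemma~\ref{L:test} now gives (1) for $\cB_a$, and (2) follows.

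For $F=K((b,b'),-)$, the total complex in (3) is $\cC_aK(b,-)\otimes\cC_{a'}K(b',-)$. The first claim thus follows from the K\"unneth formula and Lemma~\ref{L:test}. The second follows from the exactness of $\cC_a$.
\end{proof}

\section{The degeneracy locus}\label{S:locus}

\begin{step}[Parameterizations]
A \textbf{parameterization} for $\cP$ is any functor $\cT\colon J^\op\to\Fun(I,\vect)$ with $\cP$-free values. Put $\cR M=\Nat(\cT(-),M)\colon J\to\vect$. An element $a$ is \textbf{nondegenerate} if $\cT(a)$ is isomorphic to a member $P$ of $\cP$ and
\[
\beta^d_\cP M(P)=\beta^d\cR M(a)\qquad\text{for all $M$ and all $d\geq0$.}
\]
The remaining elements form the \textbf{degeneracy locus}.

The identity of $\cT(b)$ determines a morphism $\eta_b\colon K(b,-)\to\cR\cT(b)$. Following \cite{CGRST}, we call $\cT$ \textbf{thin} if every $\eta_b$ is an epimorphism. This means that $\Nat(\cT(c),\cT(b))$ is spanned by $\cT(b\leJ c)$ if $b\leJ c$, and is zero otherwise. The nonzero values of a thin functor form a collection, and for this collection the definition above agrees with \cite[5.18]{CGRST}.
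\end{step}

\begin{thm}[Main result, first half]\label{T:locus}
Let $J$ be any finite poset and $\cT$ a parameterization for $\cP$.
\begin{enumerate}
\item An element $a$ with $\cT(a)\cong P\in\cP$ is nondegenerate if, and only if, for $Q\in\cP$ and $d\ge0$, the number $\beta^d\cR Q(a)$ is $1$ when $(d,Q)=(0,P)$ and $0$ otherwise.
\item If $\cT$ is thin and $\cP$ consists of its nonzero values, then the degeneracy locus equals
\[
\bigcup_{b\in J,\ d\ge0}\supp(\beta^d\ker\eta_b).
\]
Explicitly, $a$ is degenerate if, and only if, there is $b\leJ a$ such that $\cT(b\leJ a)=0$ and the poset $\{c\mid b\leJ c\prec a,\ \cT(b\leJ c)=0\}$ is not acyclic.
\end{enumerate}
\end{thm}
\begin{proof}
(1) We have $\cB_a\cR M=\Nat(X,M)$, where $X^d$ is the sum of the functors $\cT(a_d)$ over the chains in \ref{D:local}. Apply Lemmas~\ref{L:test} and \ref{L:standard}(1).

(2) If $\cT(b)=0$, then $b$ is degenerate, and $\ker\eta_b=K(b,-)$ contributes exactly $b$ to the union. If $\cT(b)\ne0$, then $\eta_b$ is a projective cover. So $\beta^0\cR\cT(b)$ is the indicator function of $b$, and $\beta^{d+1}\cR\cT(b)=\beta^d\ker\eta_b$. By (1), an element $a$ with $\cT(a)\neq0$ is nondegenerate exactly when all the latter diagrams vanish at $a$. This proves the equality. Finally, $\ker\eta_b=K_Z$ for the upset $Z=\{c\geJ b\mid\cT(b\leJ c)=0\}$, so the explicit form follows from Lemma~\ref{L:standard}(2).
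\end{proof}

\section{Parameterizing collections of spreads}\label{S:spreads}

\begin{step}[Spreads and links]\label{D:links}
A \textbf{spread} is a nonempty connected convex subset of $I$. (In \cite{CGRST} connectedness is not required; in \cite{Aoki} spreads are called intervals.) For a convex set $X$, the functor $K_X$ is the direct sum of the $K_C$ over the connected components $C$ of $X$. Upsets of $X$ give subfunctors of $K_X$, and downsets of $X$ give quotients.

Let $X$ and $Y$ be convex. A \textbf{link} from $X$ to $Y$ is a spread $C$ that is a downset of $X$ and an upset of $Y$. It is a component of $X\cap Y$, so distinct links are disjoint. It defines a morphism $\varphi_C\colon K_X\to K_Y$, equal to the identity on $C$ and zero elsewhere. These morphisms form a basis of $\Nat(K_X,K_Y)$ \cite[Proposition 5.5]{BBH24}. In particular:
\begin{equation}\label{E:links}
\begin{gathered}
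\text{if $Z$ is a downset of $X$, then $\Nat(K_Z,K_Y)\subseteq\Nat(K_X,K_Y)$}\\
\text{has as a basis the $\varphi_C$ with $C\subseteq Z$.}
\end{gathered}
\end{equation}

For a spread $S$ we have $\End K_S=K$. Thus any set $\cP$ of spreads defines a collection, and we write $\beta^d_\cP M(S)$ for $\beta^d_\cP M(K_S)$. We say that $\cP$ is \textbf{closed under images} if every link between two members is a member. It is \textbf{closed under quotients} if every spread that is a downset of a member is a member. The second condition implies the first.
\end{step}

\begin{step}[Pairs]
Let $\Omega$ be the set of pairs $(U,D)$ consisting of an upset and a downset of $I$, ordered by
\[
(U',D')\leJ(U,D)\quad\Longleftrightarrow\quad U'\supseteq U\ \text{ and }\ D'\subseteq D.
\]
Put $\cT_\Omega(U,D)=K_{U\cap D}$, and send the relation above to the composite $K_{U\cap D}\to K_{U\cap D'}\to K_{U'\cap D'}$, which is the identity on $U\cap D'$ and zero elsewhere. This defines a functor on $\Omega^\op$. It is a variant of the non-thin functor in \cite[Example D]{CGRST}.

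For a spread $S$, the set $V_S=\up S\setminus S$ is an upset, by convexity. Put
\[
D_S=I\setminus V_S,\qquad t=(\up S,D_S),
\]
so that $\cT_\Omega(t)=K_S$. Elements of $\Max S$ are maximal in $D_S$.

We call a spread $Q\neq S$ an \textbf{extension} of $S$ if $S$ is an upset of $Q$. An extension avoids $V_S$, so $\dn Q\subseteq D_S$. Being connected, it also meets $\dn S\setminus S$.
\end{step}

\begin{step}[Charts]\label{D:charts}
Let $\cP$ be closed under quotients and let $S\in\cP$. A \textbf{chart} at $S$ is a subposet $L\subseteq\Omega$ consisting of $t$ and some pairs $(U,D)\prec t$ such that
\begin{enumerate}
\item[(a)] $S\subseteq D$;
\item[(b)] $U$ meets $\dn S\setminus S$;
\item[(c)] every component of $U\cap D$ belongs to $\cP$.
\end{enumerate}
Taking all such pairs gives the \textbf{largest chart}. Let $\mathbf 2^N$ denote the subsets of a set $N$ under reverse inclusion. A chart defines the subposet
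\[
J_L=\{(U,D\setminus B)\mid (U,D)\in L,\ B\subseteq\Max S\}\subseteq\Omega,
\]
which by (a) is isomorphic to $L\times\mathbf 2^{\Max S}$ and has greatest element $t$. By (c) and closure under quotients, $\cT_\Omega$ restricts to a parameterization for $\cP$ on $J_L$.

For $Q\in\cP$, let $L[Q]$ be the set of pairs $(U,D)\in L$ such that some link from $U\cap D$ to $Q$ contains $S$. The chart is \textbf{complete} if $L[Q]\setminus\{t\}$ is acyclic for every extension $Q\in\cP$ of $S$.
\end{step}

\begin{prop}\label{P:charts}
The element $t$ of $J_L$ is nondegenerate if, and only if, the chart $L$ is complete.
\end{prop}
\begin{proof}
Let $Q\in\cP$. Fix $l=(U,D)$ in $L$ and put $X=U\cap D$. The Koszul complex of $\cR K_Q(l,-)$ at $\varnothing\in\mathbf 2^{\Max S}$ has terms
\[
\bigoplus_{B\subseteq\Max S,\ |B|=q}\Nat(K_{X\setminus B},K_Q).
\]
By \eqref{E:links} it splits as a direct sum over the links $C$ from $X$ to $Q$. The summand of $C$ is the augmented chain complex of the simplex with vertex set $\Max S\setminus C$, shifted by one. It is exact unless $\Max S\subseteq C$, in which case it is $K$ in degree $0$. As $C$ is a downset of $X\supseteq S$, this case occurs exactly when $S\subseteq C$, and so for at most one link. The homology is therefore concentrated in degree $0$. It is spanned by the class of that $\varphi_C$ if $l\in L[Q]$, and is zero otherwise.

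Suppose $l\in L[Q]$ and $l\leJ l'$ in $L$. The map $\cT_\Omega(l')\to\cT_\Omega(l)$ is the identity on $S$, and hence so is its composite with $\varphi_C$. Expand this composite in the basis of links. Since $S$ is connected, one link contains $S$ and has coefficient $1$, and the others miss $S$. Thus $L[Q]$ is an upset of $L$, and the degree $0$ homology, as a functor on $L$, is $K_{L[Q]}$. By Lemma~\ref{L:standard}(3),
\[
\beta^d\cR K_Q(t)=\beta^dK_{L[Q]}(t).
\]

We evaluate this with Lemma~\ref{L:standard}(2). If $S$ is not an upset of $Q$, then $t\notin L[Q]$ and all these numbers vanish. If $Q=S$, then $L[Q]=\{t\}$, because by (a) and (b) the set $S$ is not a downset of $U\cap D$ for any other pair. We then get $1$ for $d=0$ and $0$ for $d>0$. If $Q$ is an extension of $S$, the numbers all vanish exactly when $L[Q]\setminus\{t\}$ is acyclic. Theorem~\ref{T:locus}(1) concludes the proof.
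\end{proof}

\begin{thm}[Main result, second half]\label{T:quot}
Let $I$ be any finite poset, $\cP$ a collection of spreads closed under quotients, and $S\in\cP$. The largest chart at $S$ is complete. For this chart, or any other complete chart $L$, the functor $\cR M\colon J_L\to\vect$ satisfies
\[
\beta^d_\cP M(S)=\beta^d\cR M(t)=\dim H_d(\cC_t\cR M)
\]
for every $M\colon I\to\vect$ and every $d\ge0$.
\end{thm}
\begin{proof}
By Proposition~\ref{P:charts}, only the first claim needs proof. Let $L$ be the largest chart and $Q\in\cP$ an extension of $S$. The set $G=L[Q]\setminus\{t\}$ contains $(\up Q,\dn Q)$, so it is nonempty.

Let $(U,D)\in G$, and let $C$ be the link from $U\cap D$ to $Q$ containing $S$. We claim that $C$ is a component of $U\cap\dn Q$. Let $y\in U\cap\dn Q$ be comparable with $c\in C$. If $y\le c$, then $y\in U\cap D$, so $y\in C$. If $y\ge c$, then $y\in Q$ by convexity, so again $y\in C$. This proves the claim. Hence $C$ depends only on $U$ and grows with $U$, and each of the following four expressions is order preserving in $(U,D)$:
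\[
(U,D)\ \geJ\ (U,D\cap\dn Q)\ \leJ\ (\up C,\dn Q)\ \geJ\ (\up Q,\dn Q).
\]

It remains to check that the two middle pairs lie in $G$. Both are below $t$ and satisfy (a). The set $U\cap D\cap\dn Q$ is a downset of $U\cap D$, so its components belong to $\cP$, and $C$ is a link from it to $Q$. As $U$ is unchanged, the second pair lies in $G$. For the third, $\up C\cap\dn Q=C$, since $C$ is an upset of the convex set $Q$. The spread $C$ is a downset of a component of $U\cap D$, so it belongs to $\cP$. It contains $U\cap\dn S$, so (b) holds. Finally $C$ is a link from itself to $Q$. Thus $G$ is acyclic by \ref{D:conv}.
\end{proof}

\begin{step}[Collections closed under images]\label{D:images}
Now let $\cP$ be closed only under images, and let $S\in\cP$. The spreads that are downsets of members of $\cP$ form a collection $\cP'\supseteq\cP$ closed under quotients. Every link from a member of $\cP'$ to a member of $\cP$ belongs to $\cP$. Choose a complete chart $L$ at $S$ for $\cP'$.

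For $j=(U,D)$ in $J_L$, let $\Quot(j)$ be the poset of downsets of $U\cap D$ all of whose components belong to $\cP$. Define a chain complex by
\[
\cN M(j)_r=\bigoplus_{Z_0\supsetneq\cdots\supsetneq Z_r\text{ in }\Quot(j)}\Nat(K_{Z_r},M).
\]
The differential is the alternating sum of the maps omitting $Z_0,\dots,Z_r$, where omitting $Z_r$ precomposes with $K_{Z_{r-1}}\to K_{Z_r}$.

Let $j'\leJ j$ and $Z\in\Quot(j')$. Then $Z\cap U$ is a downset of $U\cap D$ and an upset of $Z$. Its components are links from $U\cap D$ to $Z$, so $Z\cap U\in\Quot(j)$. Intersect chains with $U$, restrict morphisms along $K_{Z_r\cap U}\subseteq K_{Z_r}$, and send chains that acquire a repetition to zero. This is the usual map of normalized complexes, and it makes $\cN M$ a functor from $J_L$ to chain complexes.
\end{step}

\begin{thm}\label{T:images}
Let $I$ be any finite poset, $\cP$ a collection of spreads closed under images, and $S\in\cP$. For every $M$ and $d$, the number $\beta^d_\cP M(S)$ is the dimension of the $d$-th homology of the total complex of $\cC_t\cN M$.
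\end{thm}
\begin{proof}
The total complex is $\Nat(X,M)$ for a bounded complex $X$ of $\cP$-free functors. By Lemma~\ref{L:test} we may assume that $M=K_Q$ with $Q\in\cP$.

The quotient maps $K_{U\cap D}\to K_Z$ give an augmentation $\cN K_Q(j)\to\cR K_Q(j)$, natural in $j$. By \eqref{E:links}, it splits as a direct sum over the links $C$ from $U\cap D$ to $Q$. The summand of $C$ is the augmentation of the chain complex of the poset $\{Z\in\Quot(j)\mid Z\supseteq C\}$. Since $C\in\cP$, this poset has least element $C$. The augmentation is therefore a quasi-isomorphism, and our total complex has the homology of $\cC_t\cR K_Q$. By Theorem~\ref{T:quot} applied to $\cP'$, this homology is $K$ in degree $0$ if $Q=S$, and is zero otherwise.
\end{proof}

The theorem applies to connected upsets, single-source spreads, rectangles, and lower hooks in an upper semilattice, all of which are treated in \cite[Section 6]{CGRST} under additional hypotheses or by separate arguments. It also applies, for instance, to the spreads of bounded size or bounded height.

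\section{The Koszul complex for all spreads}\label{S:all}

We write $\beta^d_\spr$ for the Betti diagrams relative to the collection of all spreads of $I$.

\begin{step}[The cube]\label{D:cube}
Let $S$ be a spread. Its \textbf{cocovers} are the elements of the antichain $\Co S=\Max(\dn S\setminus S)$. Fix a total order on the disjoint union $N=\Co S\sqcup\Max S$. For $E=A\sqcup B\subseteq N$, with $A\subseteq\Co S$ and $B\subseteq\Max S$, put
\[
S_E=\up(S\cup A)\setminus(V_S\cup B),\qquad X_S^d=\bigoplus_{|E|=d}K_{S_E}.
\]
For $e\notin E$, the component $K_{S_E}\to K_{S_{E\cup\{e\}}}$ of the differential is $(-1)^i$ on the intersection of the two supports, where $i$ is the number of elements of $E$ preceding $e$. Up to sign it is an inclusion if $e\in\Co S$, and a quotient map if $e\in\Max S$. The \textbf{Koszul complex of $M$ at $S$} is
\[
\cK_SM=\Nat(X_S,M).
\]
Its summand $\Nat(K_{S_E},M)$ is the space of families $(m_v\in M(v))_{v\in\up(S\cup A)}$ that are compatible with the transition maps and vanish on $V_S\cup B$. Its differential is the alternating sum of the restrictions of such families.
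\end{step}

\begin{thm}\label{T:cube}
For every finite poset $I$, spread $S$, functor $M\colon I\to\vect$ and $d\ge0$,
\[
\beta^d_\spr M(S)=\dim H_d(\cK_SM).
\]
\end{thm}
\begin{proof}
For $A\subseteq\Co S$ put $t_A=(\up(S\cup A),D_S)$. By convexity no cocover lies in $\up S$, so $\up(S\cup A)\cap\Co S=A$. The pairs $t_A$ therefore form a chart $L\cong\mathbf 2^{\Co S}$. Moreover $J_L\cong\mathbf 2^N$, and the Koszul complex of $\cR M$ at $t$ is $\cK_SM$. By Theorem~\ref{T:quot}, it suffices to prove that $L$ is complete.

Let $Q$ be an extension of $S$. We claim that $t_A\in L[Q]$ if, and only if, $A\subseteq Q$. A link from $S_A$ to $Q$ that contains $S$ is a downset of $S_A$, so it contains $A$, and then $A\subseteq Q$. Conversely, suppose $A\subseteq Q$ and put $C=Q\cap\up(S\cup A)$. This is an upset of $Q$, and it lies in $S_A$ because $Q$ avoids $V_S$. It is connected, since each of its elements is above an element of the connected subset $S\cup A$. If $y\in S_A$ is below an element of $C$, then $y$ lies between two elements of $Q$, so $y\in C$. Hence $C$ is a link containing $S$, which proves the claim.

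The extension $Q$ contains some $y\in\dn S\setminus S$. Any cocover above $y$ lies between $y$ and an element of $S$, and so belongs to $Q$. Thus $A_Q=Q\cap\Co S$ is nonempty, and $t_{A_Q}$ is the least element of $L[Q]\setminus\{t\}$. This poset is therefore acyclic.
\end{proof}

\begin{example}
Let $I$ consist of an element $c$ above three incomparable elements $x_1,x_2,x_3$. Let $M$ be given by the inclusions of three distinct lines $\ell_i$ in $M(c)=K^2$, and take $S=\{c\}$. The summand of $\cK_SM$ indexed by $A\sqcup B$ is $\bigcap_{x_i\in A}\ell_i\subseteq K^2$ if $B=\varnothing$, and is zero if $B=\{c\}$. So $\cK_SM$ is $\ell_1\oplus\ell_2\oplus\ell_3\to K^2$, and the only nonzero Betti number at $S$ is $\beta^1_\spr M(S)=1$.
\end{example}

\begin{step}[Cancellation]\label{D:cancel}
The sets $S_E$ may be disconnected, and different ones may share a component. To remove this redundancy, assign to each $e\in N$ a connected \textbf{block}: $W_x=\up x\setminus\up S$ for $x\in\Co S$, and $W_b=\{b\}$ for $b\in\Max S$. Then
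\[
S_{A\sqcup B}=(S\setminus B)\cup\bigcup_{x\in A}W_x.
\]
Let $C$ be a component of some $S_E$. Call $e\in N$ \textbf{free} for $C$ if no element of $W_e$ is equal or comparable to an element of $C$.

Adding a free element to $E$, or removing one, leaves $C$ a component. Membership of the other elements is forced. Indeed, a nonfree cocover $x$ lies in $E$ exactly when $x\in C$, and a nonfree $b\in\Max S$ lies in $E$ exactly when $b\notin C$. So the sets $E$ for which $C$ is a component of $S_E$ form an interval of subsets of $N$, whose directions are the free elements. We call $C$ \textbf{critical} if it has no free element. In that case it occurs for a single set $E_C$.

Decompose $X_S$ into summands $K_C$ indexed by the pairs $(E,C)$. Write its differential as $\partial'+\partial''$, where $\partial'$ collects the components between summands with the same $C$. Let
\[
Y_S^d=\bigoplus_{C\text{ critical},\ |E_C|=d}K_C,
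\]
with inclusion $\iota\colon Y_S\to X_S$ and projection $\pi\colon X_S\to Y_S$. For each noncritical $C$, with first free element $e$, define $h$ on the summand $(E\cup\{e\},C)$, where $e\notin E$, as the inverse of the component $\pm\mathrm{id}$ of $\partial'$ coming from $(E,C)$. Put $h=0$ on all other summands.
\end{step}

\begin{prop}\label{P:minimal}
The finite sum
\[
\delta=\sum_{k\ge0}(-1)^k\,\pi\,\partial''(h\,\partial'')^k\,\iota
\]
makes $Y_S$ a complex homotopy equivalent to $X_S$. If $G$ is the direct sum of all spread modules, then $\Nat(Y_S,G)$ is the minimal projective resolution of the simple $\End(G)$-module associated with $S$.
\end{prop}
\begin{proof}
By \ref{D:cancel}, $(X_S,\partial')$ is the direct sum of $(Y_S,0)$ and one complex for each noncritical $C$. The latter is the cone of an isomorphism in the direction of the first free element, and $h$ is its standard contraction. Hence $\partial'h+h\partial'=\mathrm{id}-\iota\pi$, and $h^2$, $h\iota$ and $\pi h$ vanish.

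The components of $\partial''$ join nonisomorphic indecomposables. So $\partial''$ lies in the radical of $\End(\bigoplus_dX_S^d)$, and $h\partial''$ is nilpotent. The homological perturbation lemma \cite{Cra} states that in this situation $(Y_S,\delta)$ is a complex homotopy equivalent to $(X_S,\partial'+\partial'')$.

The complex $\Nat(Y_S,G)$ consists of projective $\End(G)$-modules. By Theorem~\ref{T:cube}, its homology is one dimensional, lies in degree $0$, and is supported at $S$. It is minimal because $\delta$ is radical.
\end{proof}

In particular each spread occurs at most once in this resolution. That fact is due to Aoki \cite{Aoki}, who computes the multiplicities by a different method. The new information is the differential.

\section{Examples}\label{S:examples}

\subsection*{Example A. Rectangles}
In \cite[Example G]{CGRST}, rectangles are indexed by the pairs $v\le w$, and nonzero degenerate elements appear; the repair given there is for grids. Theorem~\ref{T:locus} gives one for every finite poset.

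\smallskip\noindent\textbf{Parameterization.}
Take $J=I\times I$ and $\cT(v,w)=\cT_\Omega(\up v,\dn w)$, which is zero if $v\not\le w$. A link from $\up v\cap\dn w$ to $\up v'\cap\dn w'$ contains $v$ and $w'$. It therefore exists only if $v'\le v\le w'\le w$, and it is then $\up v\cap\dn w'$. So $\cT$ is thin.

\smallskip\noindent\textbf{Degeneracy.}
Let $a=(v,w)$ with $v\le w$, and let $b=(v',w')\leJ a$ with $\cT(b\leJ a)=0$. Then $v\not\le w'$, so $w'\ne w$. The poset in Theorem~\ref{T:locus}(2) consists of the $(x,y)$ with $b\leJ(x,y)\prec a$ and $x\not\le w'$. It contains $(v,w')$ and is contracted by $(x,y)\geJ(x,w')\leJ(v,w')$. Thus only the zeros of $\cT$ are degenerate.

\subsection*{Example B. Spreads with few sources}
The spreads with at most $k$ minimal elements form a collection closed under quotients. It has complete charts of polynomial size.

\smallskip\noindent\textbf{Parameterization.}
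Let $L$ consist of $t$ and the pairs $(U,D_S)$ such that $U$ contains $S$, meets $\dn S\setminus S$, and has at most $k$ minimal elements. This is a chart with at most $(|I|+1)^k$ elements.

\smallskip\noindent\textbf{Degeneracy.}
Let $Q$ be an extension of $S$ in the collection, and let $(U,D_S)\in L[Q]\setminus\{t\}$ have link $C\supseteq S$. As in the proof of Theorem~\ref{T:quot}, the link $C$ grows with $U$ and meets $\dn S\setminus S$. Also $\Min C\subseteq\Min U$, and $C$ is a link from $\up C\cap D_S$ to $Q$. Hence
\[
(U,D_S)\ \leJ\ (\up C,D_S)\ \geJ\ (\up Q,D_S)
\]
is a contraction of $L[Q]\setminus\{t\}$, which contains $(\up Q,D_S)$. The chart is complete.

\smallskip\noindent\textbf{Koszul complexes.}
For $k=1$ and $\Min S=\{v\}$, we have $J_L\cong\dn v\times\mathbf 2^{\Max S}$. If $I$ is an upper semilattice, the Koszul complex at $t$ is the one in \cite[Example E]{CGRST}. For any other $I$, Lemma~\ref{L:standard}(3) lets us use $\cB_v$ in the first factor.

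\subsection*{Example C. Graphs and the cost of Betti numbers}
The cube has $2^{|N|}$ vertices, and one may ask whether a much smaller complex exists. We answer this with a hyperplane arrangement. The complex that appears is the one studied by Everitt and Turner \cite{ET} in connection with the beta invariant of a matroid. For the generalized persistence diagram, superpolynomial growth was proved in \cite{KKL}.

\begin{thm}\label{T:hard}
Fix any field $K$, and let $n=|I|+\sum_v\dim M(v)$.
\begin{enumerate}
\item Given $I$, $S$, $d$ and the matrices of $M$, one can compute $\beta^d_\spr M(S)$ with $n^{O(d+1)}$ field operations.
\item With $d$ as part of the input, the problem is $\#\mathrm P$-hard under polynomial time Turing reductions. This holds even for two-dimensional grids and matrices with entries $0,\pm1$.
\item On two-dimensional grids, $\beta^d_\spr M(S)$ is not bounded by any polynomial in $n$. Hence no complex of polynomial dimension computes all the Betti numbers at $S$.
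\end{enumerate}
\end{thm}
\begin{proof}
(1) In degrees $d-1$, $d$ and $d+1$, the complex $\cK_SM$ has at most $n^{d+1}$ summands each. Every summand is the solution space of a linear system of polynomial size in at most $n$ unknowns. Apply Gaussian elimination and Theorem~\ref{T:cube}.

(2) Let $H$ be a graph with at least one vertex. Let $G$ be obtained from $H$ by adding two adjacent vertices, each joined to every vertex of $H$, and let $m$ be the number of edges of $G$. Take
\[
I=\{0<\cdots<m-1\}^2,\qquad S=\{(i,j)\mid i+j\le m-1\},
\]
and identify the $m$ elements of $\Max S$ with the edges of $G$. Let $W$ be the space of $K$-valued functions on the vertices of $G$. Define $M$ to be $W$ on $S\setminus\Max S$, with identity maps, to be $K$ on $\Max S$, and to be zero elsewhere. Every map from a copy of $W$ to the value at an edge $uu'$ is $f\mapsto f(u)-f(u')$.

The spread $S$ has no cocovers. For a set $B$ of edges, evaluation at $(0,0)$ identifies $\Nat(K_{S\setminus B},M)$ with the functions that are constant along the edges in $B$. Its dimension is the number $c(B)$ of components of the spanning subgraph with edge set $B$. The chromatic polynomial of $G$ is $\chi_G(z)=\sum_B(-1)^{|B|}z^{c(B)}$ by \cite{Whi}, and $\chi_G(z)=z(z-1)\chi_H(z-2)$ by construction. Theorem~\ref{T:cube} gives
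\[
\sum_{d=0}^m(-1)^d\beta^d_\spr M(S)=\sum_B(-1)^{|B|}c(B)=\chi_G'(1)=\chi_H(-1).
\]
The absolute value of $\chi_H(-1)$ is the number of acyclic orientations of $H$ \cite{Sta}, and counting these is $\#\mathrm P$-complete \cite{Lin}. The construction takes polynomial time and uses $m+1$ Betti numbers, which proves (2).

(3) If $H$ is the complete graph on $r$ vertices, then $|\chi_H(-1)|=r!$, while $m$ and $n$ are polynomial in $r$. One of the Betti numbers above is then at least $r!/(m+1)$.
\end{proof}

\end{document}
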